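\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\wev}{\mathrm{WEV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\textnormal{[Proof in Appendix~\ref{#1}]}}

\title{\textsc{The Exact Reach of Price Discrimination\\ in Equitable Auctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finster, Loiseau, Mauras, Molina and Pradelski give sufficient conditions under which more price discrimination makes a multi-unit auction more equitable. We give necessary and sufficient ones. For every market and every pair of mixed pricing rules, one explicit inequality decides whether the more discriminatory rule dominates the other for all log-concave signal densities. We also identify the largest class of distributions on which these rankings hold in all markets. Finally, we find the exact common-value share up to which pay-as-bid pricing minimizes the variance of winners' surpluses for all log-concave distribution functions. With $n$ bidders and $k$ items, this share is $1-\Theta(\sqrt{1/k-1/n})$.
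\end{abstract}

\section{Introduction}

Winners of the same auction can leave with very different surpluses. A uniform price passes every difference in their values on to their payoffs. Charging each winner part of their own bid offsets these differences, but it can overshoot: if values are largely common, high bidders pay more for an item that is worth little more to them. How much price discrimination should a seller use who cares about equity but does not know the signal distribution?

\citet{FLMMP}, henceforth FLMMP, study this question for \emph{mixed auctions}, in which a winner's price puts weight $\delta$ on their own bid and weight $1-\delta$ on the highest losing bid. One auction \emph{dominates} another if it narrows the surplus gap between any two winners. Let $c$ be the common-value share. Their central result, Theorem~2, states that if the signal density is log-concave, then
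\begin{enumerate}
\item[(a)] the auction $\delta=1-c$ dominates all auctions with smaller $\delta$, and
\item[(b)] each auction with $0<\delta\le\min\{1,2(1-c)\}$ dominates uniform pricing.
\end{enumerate}
This leaves open whether the thresholds are the right ones and whether the hypothesis is needed. Moreover, for $c<1$ the theorem identifies an optimal auction only at $c=0$. FLMMP leave the minimizer of their scalar criterion, the winners' empirical variance ($\wev$), undetermined in general and explore it numerically.

\subsection{Our Contribution}

First, we find the optimal thresholds. With $n$ bidders and $k$ items, define
\begin{equation}\label{eq:Lambda}
\Lambda(\delta)=\delta-\frac{c(k-1)}{n}\cdot\frac{\delta^2}{n-k+\delta}.
\end{equation}
The auction $\delta_2$ dominates the auction $\delta_1<\delta_2$ for every log-concave density \emph{if and only if}
\[
\Lambda(\delta_1)+\Lambda(\delta_2)\le 2(1-c)
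\]
(Theorem~\ref{thm:order}). This settles every comparison between mixed auctions. It strictly raises both thresholds $1-c$ and $2(1-c)$ whenever $0<c<1$.

Second, we find the optimal hypothesis. Statements (a) and (b) hold in all markets \emph{if and only if} the cumulative distribution function (CDF) is log-concave and the mean residual life is non-increasing (Theorem~\ref{thm:domain}). Our sharper rankings hold on this entire class.

Third, we determine when pay-as-bid pricing is guaranteed to minimize $\wev$. It does so for every log-concave CDF \emph{if and only if} $c\le c^*(n,k)$, where $c^*$ is the root of an explicit quadratic (Theorem~\ref{thm:wev}). In every market,
\[
\tfrac{1}{100}\sqrt{1/k-1/n}\;\le\;1-c^*(n,k)\;\le\;40\sqrt{1/k-1/n}.
\]
The guarantee thus extends from the single point $c=0$ to an interval that fills $[0,1)$ as supply grows, uniformly in the number of bidders and in the distribution.

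\subsection{Related Literature}

The model, the equilibrium and both equity criteria are those of FLMMP. So is the idea of ranking auctions through the slopes of their bid functions. They bound these slopes by one (their Proposition~8) and improve the bound for uniform and exponential signals (their Corollary~D1). The sufficiency part of our Lemma~\ref{lem:criterion} is contained in the proof of their Theorem~D1. Mixed pricing goes back to \citet{WZ} and \citet{VW}; for bidding with private and common value components, see \citet{GO}.

A separate literature ranks auctions by the risk borne by the seller or by a single bidder \citep{WHR,Bojko}. Dispersion among winners also depends on the covariance of their surpluses, so those rankings do not answer our question.

We use standard properties of log-concave functions from \citet{BB}. Our distributional class contains the bi-log-concave distributions of \citet{DKW}. Our variance formula rests on the classical identity between variance and expected squared mean residual life \citep[see][]{EJ,Wrycza}. The technique of combining likelihood-ratio comparisons with single crossing is also classical \citep{Karlin,Athey}.

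\medskip
Sections~\ref{sec:model} and~\ref{sec:equity} set up the market and the equity criteria. Section~\ref{sec:dominance} treats dominance, Section~\ref{sec:variance} treats the variance, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendices.

\section{Market Model and Equilibrium}\label{sec:model}

There are $k$ identical items and $n$ unit-demand bidders, with $2\le k<n$. Signals $s_i$ are i.i.d.\ with CDF $F$, a finite second moment, and a density that is positive on the support $(0,\bar s)$, where $\bar s\le\infty$. Bidder $i$ has value $(1-c)s_i+\frac cn\sum_j s_j$, with $c\in[0,1]$. In the auction $\delta\in[0,1]$, the $k$ highest bids win, and each winner pays $\delta$ times their bid plus $1-\delta$ times the highest losing bid. Thus $\delta=0$ is uniform pricing and $\delta=1$ is pay-as-bid pricing. We write
\[
m=n-k,\qquad \theta=\frac{c(k-1)}{n},\qquad \sigma=\sqrt{\frac1k-\frac1n}=\sqrt{\frac{m}{nk}} .
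\]

We index types by their quantile $x=F(s)\in(0,1)$. Let $Q=F^{-1}$, and let
\[
L(x)=\frac1x\int_0^xQ,\qquad R(x)=\frac1{1-x}\int_x^1Q
\]
be the mean signals below and above $x$. The $k$th highest of $n-1$ quantiles has the $\mathrm{Beta}(m,k)$ law, with CDF $G$ and density $g(x)\propto x^{m-1}(1-x)^{k-1}$. A bidder who ties with this rival has expected value
\begin{equation}\label{eq:V}
V=\Big(1-c+\frac{2c}{n}\Big)Q+\frac{c(m-1)}{n}L+\theta R .
\end{equation}
The weights on $Q$ and $L$ sum to $1-\theta$. Define the averaging operators
\[
P_\delta h(x)=G(x)^{-1/\delta}\int_0^xh\dd\big(G^{1/\delta}\big)\quad(\delta>0),\qquad P_0h=h .
\]
By Propositions~1 and~2 and Lemma~4 of FLMMP, type $x$ bids $b_\delta(x)=P_\delta V(x)$ in the unique symmetric increasing equilibrium. We always refer to this equilibrium, and write $\beta^\delta(s)=b_\delta(F(s))$ for the bid as a function of the signal.

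\section{Surplus Equity}\label{sec:equity}

Let $u_i$ be the realized surplus of bidder $i$. All mixed auctions select the same set of winners $W$.

\begin{definition}[FLMMP]
One auction \emph{dominates} another (in pairwise differences) if, almost surely, it makes $|u_i-u_j|$ weakly smaller for all $i,j\in W$, and with positive probability strictly smaller for some pair. It is \emph{equity-optimal} if it dominates all other mixed auctions. The \emph{winners' empirical variance} is
\[
\wev(\delta)=\E\Big[\frac1{2k(k-1)}\sum_{i,j\in W}(u_i-u_j)^2\Big].
\]
\end{definition}

The common parts of the value and of the price cancel between two winners. Hence
\[
u_i-u_j=\varphi_\delta(x_i)-\varphi_\delta(x_j),\qquad\text{where}\quad\varphi_\delta=(1-c)Q-\delta b_\delta .
\]

\begin{lemma}\label{lem:criterion}\pf{app:A}
Let $\delta_1<\delta_2$. Then $\delta_2$ dominates $\delta_1$ if and only if $\varphi_{\delta_1}+\varphi_{\delta_2}$ is non-decreasing and non-constant. Likewise, $\delta_1$ dominates $\delta_2$ if and only if this sum is non-increasing and non-constant.
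\end{lemma}

To express the variance, define
\[
Mh(x)=\frac1{1-x}\int_x^1h(u)\dd u-h(x)=\frac1{1-x}\int_x^1(1-u)\dd h(u),
\qquad
\ip{h}{\tilde h}=\int_0^1G\,Mh\,M\tilde h\dd x .
\]
In particular, $MQ=R-Q$ is the mean residual life $\E[s_i-s\mid s_i>s]$ at $s=Q(x)$.

\begin{lemma}\label{lem:wev}\pf{app:A}
For every $\delta\in[0,1]$, $\wev(\delta)=\frac nk\ip{\varphi_\delta}{\varphi_\delta}<\infty$.
\end{lemma}

\section{Dominance Among Mixed Auctions}\label{sec:dominance}

\subsection{The Exact Thresholds}

\begin{definition}
A signal distribution is \emph{tail-regular} if its CDF is log-concave and its mean residual life is non-increasing.
\end{definition}

If the density is log-concave, so are $F$ and $\int_s^{\bar s}(1-F)$ \citep[Theorems~1 and~3]{BB}. These two properties are exactly tail-regularity. The class is strictly larger: it includes all distributions with $F$ and $1-F$ log-concave, and these can be multimodal \citep{DKW}.

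\begin{theorem}\label{thm:order}\pf{app:B}
Fix $n$, $k$, $c$ and $0\le\delta_1<\delta_2\le1$, and let $\Lambda$ be given by \eqref{eq:Lambda}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\delta_2$ dominates $\delta_1$ for every tail-regular distribution.
\item[(ii)] $\delta_2$ dominates $\delta_1$ for every log-concave density.
\item[(iii)] $\Lambda(\delta_1)+\Lambda(\delta_2)\le2(1-c)$.
\end{enumerate}
If $c<1$, there is no tail-regular distribution for which $\delta_1$ dominates $\delta_2$.
\end{theorem}

The theorem rests on a sharp bound for the slope of equilibrium bids. One family of distributions approaches the bound for all $\delta$ at once, which is why condition (iii) is additive.

\begin{proposition}\label{prop:slope}\pf{app:B}
For tail-regular signals and $\delta\in(0,1]$, we have $\delta(\beta^\delta)'<\Lambda(\delta)$ almost everywhere. Conversely, there are continuous log-concave densities $f_\varepsilon$ on $(0,\infty)$ and signals $s_\varepsilon>0$ such that $\delta(\beta^\delta)'(s_\varepsilon)\to\Lambda(\delta)$ as $\varepsilon\to0$, for every $\delta\in(0,1]$.
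\end{proposition}

The function $\Lambda$ is strictly increasing on $[0,\infty)$, with
\[
\Lambda^{-1}(z)=\frac{2mz}{m-z+\sqrt{(m+z)^2-4\theta mz}} .
\]
Letting $\delta_1\uparrow\delta_2$, or setting $\delta_1=0$, gives the optimal versions of (a) and (b).

\begin{corollary}
The auction $\delta>0$ dominates all auctions with less price discrimination, for every log-concave density, if and only if $\delta\le\Lambda^{-1}(1-c)$. It dominates uniform pricing for every such density if and only if $\delta\le\Lambda^{-1}(2(1-c))$. For pay-as-bid pricing, the latter condition reads
\[
c\le\frac{n(m+1)}{2n(m+1)-k+1}.
\]
\end{corollary}

With one loser and $n\to\infty$, the last bound tends to $2/3$, against $1/2$ from (b). In the same markets at $c=1/2$, the threshold in (a) rises from $1/2$ to $(\sqrt5-1)/2$. On the other hand, $\delta-\Lambda(\delta)\le1/(m+1)$, so the thresholds of FLMMP are asymptotically exact when there are many losers.

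\subsection{The Necessity of Signal Regularity}

We now fix the distribution and let the market vary.

\begin{theorem}\label{thm:domain}\pf{app:B}
Fix a signal distribution.
\begin{enumerate}
\item[(i)] Pay-as-bid pricing is equity-optimal at $c=0$ for all $n$ and $k$ if and only if the CDF is log-concave.
\item[(ii)] Statements (a) and (b) hold for all $n$, $k$ and $c$ if and only if the distribution is tail-regular.
\end{enumerate}
\end{theorem}

The proof of necessity uses only (a), and only $k=2$. So a distribution that satisfies (a) in all two-item markets obeys every ranking guaranteed by Theorem~\ref{thm:order}, in every market.

\section{Variance-Minimizing Pricing}\label{sec:variance}

\subsection{When Pay-as-bid Pricing Is Optimal}

Dominance can fail because of types who almost never win. The variance gives these types little weight, and in large markets it favours far more price discrimination. Intuitively, most winners there are nearly sure to win and submit almost identical pay-as-bid offers. Discrimination then acts mainly as a discount to marginal winners, who have the lowest values.

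The worst case turns out to be the reflected exponential distribution, with $Q^\circ(x)=\ln x$. Its support is unbounded below, but it is a limit of translates of admissible distributions. Up to an additive constant, \eqref{eq:V} gives
\[
V^\circ(x)=(1-\theta)\ln x-\theta\,\frac{x\ln x}{1-x}.
\]
Define
\begin{equation}\label{eq:Psi}
\varphi^\circ=(1-c)Q^\circ-P_1V^\circ,\qquad A^\circ=P_1^2V^\circ,\qquad \Psi(c)=\ip{\varphi^\circ}{A^\circ}.
\end{equation}
Since $\theta$ is linear in $c$, $\Psi$ is a polynomial of degree at most two. Its coefficients depend only on $n$ and $k$.

\begin{theorem}\label{thm:wev}\pf{app:C}
The polynomial $\Psi$ has exactly one root $c^*=c^*(n,k)$ in $(0,1)$, and the following are equivalent.
\begin{enumerate}
\item[(i)] For every log-concave CDF, $\wev(\delta)$ is strictly decreasing on $[0,1]$.
\item[(ii)] For every log-concave density, pay-as-bid pricing minimizes $\wev$ among mixed auctions.
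\item[(iii)] $c\le c^*$.
\end{enumerate}
Moreover, $\sigma/100\le1-c^*\le40\sigma$.
\end{theorem}

Statement (i) places no condition on the mean residual life. It covers lognormal signals and every non-increasing density, including those with Pareto tails of finite variance. Some hypothesis is needed, since uniform pricing can otherwise have a lower $\wev$ than pay-as-bid pricing even at $c=0$ (FLMMP, Proposition~5). The threshold $c^*$ is exact, while the constants $1/100$ and $40$ serve only to identify its order.

\subsection{Beyond the Threshold}

For $c>c^*$, the minimizer can be interior. Theorem~\ref{thm:order} places it at or above $\Lambda^{-1}(1-c)$ for tail-regular signals. The following bound is stronger when supply is large and $c$ is not too close to one.

\begin{proposition}\label{prop:beyond}\pf{app:C}
Let the signals be tail-regular and $k\le n/2$. If $\delta\in(0,1]$ satisfies
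\[
\delta\big(9+4\sqrt{\ln(1/\delta)}\big)\le(1-c)\sqrt k,
\]
then $\wev$ is strictly decreasing on $[0,\delta]$. In particular, $1-c^*\le9/\sqrt k$ when $k\le n/2$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The two equity criteria give different advice in large markets. With many losers, a seller who wants every pairwise gap to shrink cannot safely raise $\delta$ much beyond $1-c$. A seller who minimizes the winners' variance should use pay-as-bid pricing unless the private-value share is of order $\sqrt{1/k-1/n}$ or less. On the remaining interval $c^*<c<1$, we only bound the minimizer from below. We have not determined its exact worst-case location there, nor whether it is unique.

\appendix

\section{Proofs for Section \ref{sec:equity} and Preliminaries}\label{app:A}

Monotonicity refers to the variable $x$ unless we say otherwise. Since the density is positive, $Q$ is locally absolutely continuous. Put
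\[
\eta=\frac{xg}{G},\qquad p=\frac1\eta,\qquad \xi=\frac{x}{1-x},\qquad t=-\ln G(x),\qquad Dh=p\,xh'=-\frac{\mathrm dh}{\mathrm dt}.
\]
We write $h[t]$ for $h$ viewed as a function of $t$. Throughout, $Z,Z_1,Z_2,\dots$ are independent standard exponential variables. Then $P_\delta h[t]=\E\,h[t+\delta Z]$, so the operators $P_\delta$ commute and $b_\delta(x)$ is continuous in $\delta$. Integration by parts gives
\begin{equation}\label{eq:DP}
DP_\delta h=P_\delta Dh=(h-P_\delta h)/\delta
\end{equation}
for increasing, locally absolutely continuous $h$ with $P_\delta h$ finite. We also have
\begin{equation}\label{eq:resolvent}
\delta_2P_{\delta_2}-\delta_1P_{\delta_1}=\int_{\delta_1}^{\delta_2}P_\delta^2\dd\delta,
\qquad
P_1h=P_\delta\big(\delta h+(1-\delta)P_1h\big).
\end{equation}
The first identity holds because $\partial_\delta e^{-z/\delta}=z\delta^{-2}e^{-z/\delta}$ is the density of $\delta(Z_1+Z_2)$. The second follows by comparing Laplace transforms of the kernels. For $\delta_1<\delta_2$, the first shows that
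\begin{equation}\label{eq:A}
A:=\varphi_{\delta_1}-\varphi_{\delta_2}=\int_{\delta_1}^{\delta_2}P_\delta^2V\dd\delta
\quad\text{is strictly increasing.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
Let $S=\varphi_{\delta_1}+\varphi_{\delta_2}$. For winners with quantiles $x<x'$, the squared surplus gap under $\delta_1$ minus that under $\delta_2$ equals $(A(x')-A(x))(S(x')-S(x))$. The first factor is positive. Both claims follow, because $S$ is continuous and the quantiles of two winners have a positive joint density on $(0,1)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wev}]
We have $0\le L\le Q\in L^2(0,1)$, and $R\in L^2(0,1)$ by Hardy's inequality. Since $0\le b_\delta\le V$, the function $\varphi=\varphi_\delta$ is square integrable. Moreover,
\[
\int_x^1\varphi^2-\frac1{1-x}\Big(\int_x^1\varphi\Big)^2=\int_x^1(M\varphi)^2,
\]
because the left side has derivative $-(M\varphi)^2$ and vanishes as $x\to1$. The highest losing quantile has density $\frac nk(1-x)g(x)$. Given that it equals $x$, the winners' quantiles are i.i.d.\ uniform on $(x,1)$. Therefore
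\[
\wev=\frac nk\int_0^1g(x)\int_x^1(M\varphi)^2\dd u\dd x=\frac nk\int_0^1G\,(M\varphi)^2\dd u .\qedhere
\]
\end{proof}

For positive functions, write $h\succeq\tilde h$ if $h/\tilde h$ is non-decreasing. We use two standard facts, valid for any reference measure.
\begin{enumerate}
\item[(F1)] If $h\succeq\tilde h$, a non-increasing function has a weakly smaller average under the weight $h$ than under the weight $\tilde h$. This is Chebyshev's association inequality.
\item[(F2)] If $h\succeq\tilde h$, then $\int_0^xh\succeq\int_0^x\tilde h$ and $\int_x^1h\succeq\int_x^1\tilde h$, since each ratio is an average of $h/\tilde h$. In particular, $P_\delta$ preserves $\succeq$, and $Dh\succeq D\tilde h$ implies $Mh\succeq M\tilde h$.
\end{enumerate}

\begin{lemma}\label{lem:p}
\begin{enumerate}
\item[(i)] $mp=1+\frac{k-1}{m+1}\xi+\cdots$ is a polynomial in $\xi$ with positive coefficients. The function $p$ increases strictly from $1/m$ to $\infty$, and $p'$, $xp'$ and $xp'/p$ are non-decreasing.
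\item[(ii)] If $h>0$ and $Dh/h$ is non-decreasing, then $h\succeq P_\delta h$.
\item[(iii)] For $\delta>0$, $B_\delta:=P_\delta p/p$ is non-increasing, lies in $(0,1)$, and tends to $0$ as $x\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substituting $u=xv$ in $G(x)=\int_0^xg(u)\dd u$ gives $p=\int_0^1v^{m-1}(1+(1-v)\xi)^{k-1}\dd v$. Hence $p$ is also a power series in $x$ with positive coefficients, which yields the monotonicity claims.

(ii) The hypothesis says that $\ln h$ is convex in $t$. Thus $\E\,h[t+\delta Z]/h[t]$ is non-decreasing in $t$, and so non-increasing in $x$.

(iii) Apply (ii), using $Dp/p=xp'$. As $p$ is strictly increasing, $P_\delta p<p$. Finally, $P_\delta p\le P_\delta p(1)=\delta^{-1}\int_0^1G^{1/\delta}\dd u/u<\infty$, whereas $p\to\infty$.
\end{proof}

The CDF is log-concave exactly when $Q$ is convex in $\ln x$, that is, when $q:=xQ'$ is non-decreasing. In this case we take right derivatives, and $q>0$. Put
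\[
\mathrm d\rho=\frac{1-u}{u}\dd u,\qquad \bar q=\frac{MQ}{MQ^\circ},\qquad H_\delta=\frac{MP_\delta Q^\circ}{MQ^\circ}.
\]
Then $\bar q(x)$ and $H_\delta(x)$ are the $\rho$-averages of $q$ and $B_\delta$ over $(x,1)$. So $H_\delta$ is non-increasing and at most one. For a log-concave CDF, $\bar q$ is non-decreasing and $\bar q\ge q$.

\begin{lemma}\label{lem:basic}
Let $\delta>0$ and let the CDF be log-concave. Then $DP_\delta Q\le B_\delta\,DQ$ and $MP_\delta Q\le H_\delta\,MQ$. For tail-regular signals, both bounds also hold with $b_\delta$ in place of $P_\delta Q$.
\end{lemma}

\begin{proof}
We have $DP_\delta Q=P_\delta(qp)\le qP_\delta p=B_\delta\,DQ$. By (F1),
\[
(1-x)MP_\delta Q\le\int_x^1B_\delta q\dd\rho\le H_\delta\int_x^1q\dd\rho=(1-x)H_\delta\,MQ .
\]
Also $xL'=\int_0^1q(xv)\dd v\le q$, and tail-regularity gives $R'\le Q'$. Then $DV\le qp$, and the same argument applies to $b_\delta$.
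\end{proof}

\section{Proofs for Section \ref{sec:dominance}}\label{app:B}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
By \eqref{eq:DP}, at $s=Q(x)$,
\begin{equation}\label{eq:slope}
\delta(\beta^\delta)'(s)=\frac{V(x)-b_\delta(x)}{p(x)q(x)}
=\eta(x)\int_0^1\frac{V(x)-V(xv)}{q(x)}\,\mathrm d_v\Big(\frac{G(xv)}{G(x)}\Big)^{1/\delta}.
\end{equation}

\emph{Upper bound.} Since $q$ is non-decreasing, both $Q(x)-Q(xv)$ and
\[
L(x)-L(xv)=\int_0^1\big(Q(xu)-Q(xuv)\big)\dd u
\]
are at most $q(x)\ln(1/v)$. For $R$ we can do better. From $R'=(R-Q)/(1-x)\le Q'$ we get $R(x)-Q(x)\le(1-x)q(x)/x$. For $u<x$, the inequality $\ln(x/u)\ge(x-u)/x$ gives
\[
\int_u^x\ln\frac xz\dd z=x-u-u\ln\frac xu\le\frac{(x-u)^2}{x}.
\]
Consequently,
\begin{align}
R(x)-R(u)&=\frac1{1-u}\int_u^x\big(R(x)-Q(z)\big)\dd z\label{eq:R}\\
&\le\frac{q(x)}{1-u}\cdot\frac{(x-u)(1-x)+(x-u)^2}{x}=q(x)\Big(1-\frac ux\Big).\notag
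\end{align}
Hence $(V(x)-V(xv))/q(x)\le\ell(v):=(1-\theta)\ln(1/v)+\theta(1-v)$.

Let $\gamma=\eta(x)/\delta<m/\delta$. The elasticity $\eta$ of $G$ is decreasing, so $(G(xv)/G(x))^{1/\delta}\le v^\gamma$. As $\ell$ is decreasing, \eqref{eq:slope} is at most
\[
\delta\gamma\int_0^1\ell(v)\,\gamma v^{\gamma-1}\dd v=\delta\Big(1-\frac{\theta}{1+\gamma}\Big)\le\Lambda(\delta).
\]
The resulting bound is strict, because $\eta$ and $\ell$ are strictly decreasing.

\emph{Sharpness.} For $\varepsilon\in(0,1)$, let $Q(0)=0$ and
\[
Q'(u)=\frac{\varepsilon+\varepsilon^2}{u+\varepsilon^2}\quad(u\le\varepsilon),
\qquad
Q'(u)=\frac{1-\varepsilon}{1-u}\quad(u\ge\varepsilon).
\]
The density $f_\varepsilon$ is continuous, grows exponentially up to $s_\varepsilon=Q(\varepsilon)$, and decays exponentially afterwards. It is therefore log-concave. We have $q(\varepsilon)=\varepsilon$ and $R(\varepsilon)-Q(\varepsilon)=1-\varepsilon$.

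For fixed $u,v\in(0,1]$, $(Q(\varepsilon u)-Q(\varepsilon uv))/\varepsilon\to\ln(1/v)$. By \eqref{eq:R}, $(R(\varepsilon)-R(\varepsilon v))/\varepsilon\ge(1-v)(1-\varepsilon)$. Using Fatou's lemma for the term in $L$, we obtain
\[
\liminf_{\varepsilon\to0}\frac{V(\varepsilon)-V(\varepsilon v)}{q(\varepsilon)}\ge\ell(v).
\]
At $x=\varepsilon$, we have $\eta(\varepsilon)\to m$, and the density of the measure in \eqref{eq:slope} tends to $\frac m\delta v^{m/\delta-1}$. By Fatou's lemma again, the lower limit of \eqref{eq:slope} is at least $\delta(1-\theta/(1+m/\delta))=\Lambda(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
As a function of the signal, $\varphi_{\delta_1}+\varphi_{\delta_2}$ is locally absolutely continuous with derivative
\begin{equation}\label{eq:sum}
2(1-c)-\delta_1(\beta^{\delta_1})'-\delta_2(\beta^{\delta_2})'.
\end{equation}
Under (iii), Proposition~\ref{prop:slope} makes \eqref{eq:sum} positive almost everywhere, and Lemma~\ref{lem:criterion} gives (i). Clearly (i) implies (ii). If (iii) fails, take $f_\varepsilon$ with $\varepsilon$ small. Then \eqref{eq:sum} is continuous and negative at $s_\varepsilon$, so (ii) fails.

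For tail-regular signals and $\delta>0$, Lemmas~\ref{lem:p} and~\ref{lem:basic} give $(\beta^\delta)'\le B_\delta\to0$ as $x\to1$. If $c<1$, then \eqref{eq:sum} is positive near the top of the support, so $\delta_1$ does not dominate $\delta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
If $c=0$ and the CDF is log-concave, then $V=Q$, and Lemma~\ref{lem:basic} makes every $\varphi_\delta$ strictly increasing. Lemma~\ref{lem:criterion} gives sufficiency in (i). Sufficiency in (ii) follows from Theorem~\ref{thm:order}, since $\Lambda(\delta)\le\delta$.

For necessity, note that if $\delta>0$ dominates every smaller $\delta_1$, then $\varphi_\delta$ is non-decreasing. This follows by letting $\delta_1\uparrow\delta$ in Lemma~\ref{lem:criterion}.

Take $c=0$, $\delta=1$ and $k=2$, and put $J_n(s)=\int_0^sG(F(z))\dd z$. Then $\varphi_1(F(s))=J_n(s)/J_n'(s)$ is non-decreasing, so $J_n$ is log-concave. For $k=2$ we have $x^{n-1}\le G(x)\le(n-1)x^{n-2}$. Thus, for $0<z<s$,
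\[
(s-z)F(z)^{n-1}\le J_n(s)\le(n-1)sF(s)^{n-2}.
\]
It follows that $J_n^{1/n}\to F$ pointwise, so $F$ is log-concave. This proves (i), and half of the necessity in (ii).

Now take $n=3$, $k=2$ and $c<1$. By (a), $Q-b_{1-c}=\varphi_{1-c}/(1-c)$ is non-decreasing. As $c\uparrow1$, $b_{1-c}=P_{1-c}V$ tends pointwise to $(2Q+R)/3$. Hence $Q-R$ is non-decreasing, so the mean residual life is non-increasing.
\end{proof}

\section{Proofs for Section \ref{sec:variance}}\label{app:C}

For $\delta_1<\delta_2\le\delta$, Lemma~\ref{lem:wev} and \eqref{eq:A} give
\begin{equation}\label{eq:difference}
\tfrac kn\big(\wev(\delta_1)-\wev(\delta_2)\big)=\ip{A}{\varphi_{\delta_1}+\varphi_{\delta_2}}>2\ip{A}{\varphi_\delta}.
\end{equation}
To prove that $\wev$ decreases on $[0,1]$, it thus suffices to show $\ip{A}{\varphi_1}\ge0$. We compare $\varphi_1$ with $\varphi^\circ$ and $A$ with $A^\circ$, and join the two comparisons by single crossing.

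\subsection{Comparison with the Reflected Exponential}

Substituting $u=1-v(1-x)$ in the definition of $MQ^\circ$ shows that
\begin{equation}\label{eq:r}
r(x):=\frac{x\,MQ^\circ(x)}{1-x}=\int_0^1\frac{vx}{1-v+vx}\dd v .
\end{equation}
So $0<r<1$, $r$ is increasing, and $r/x$ is decreasing. For any $Q$ we have $xR'=x\,MQ/(1-x)=r\bar q$. In particular,
\[
w:=DV^\circ=p\,(1-\theta+\theta r)
\]
is increasing and at most $p$.

\begin{lemma}\label{lem:compare-phi}
If the CDF is log-concave, then $M\varphi_1\ge\bar q\,M\varphi^\circ$.
\end{lemma}

\begin{proof}
Let $\mu=\int_0^1Q$ and $N=-\eta(\mu-L)$. We first claim that
\begin{equation}\label{eq:closed}
b_1=\Big(1-c+\frac cn\Big)P_1Q+\frac cn\big((n-1)\mu+N\big).
\end{equation}
Indeed, $GN=-g\cdot x(\mu-L)$, and $x(\mu-L)=(1-x)(R-\mu)$ has derivative $\mu-Q$. Using $g'/g=\frac{m-1}{x}-\frac{k-1}{1-x}$, we find
\[
\big(G\,((n-1)\mu+N)\big)'=g\,\big(Q+(m-1)L+(k-1)R\big).
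\]
Integrating from $0$ proves \eqref{eq:closed}. The computation also applies to $Q^\circ$, for which $N^\circ=\eta\ln x$.

By definition $MQ=\bar q\,MQ^\circ$, and Lemma~\ref{lem:basic} gives $MP_1Q\le\bar q\,MP_1Q^\circ$. It remains to prove $MN\le\bar q\,MN^\circ$. By Fubini's theorem,
\[
\mu-L(z)=\int_0^1\min\Big\{1,\frac{\xi(u)}{\xi(z)}\Big\}q(u)\dd\rho(u).
\]
For fixed $x$, it follows that $MN(x)=\int_0^1Kq\dd\rho$ and $MN^\circ(x)=\int_0^1K\dd\rho$, where
\[
K(u)=\eta(x)\min\Big\{1,\frac{\xi(u)}{\xi(x)}\Big\}
-\frac1{1-x}\int_x^1\eta(z)\min\Big\{1,\frac{\xi(u)}{\xi(z)}\Big\}\dd z .
\]
The integrand decreases in $z$, so $K\ge0$. On $(0,x)$ we have $q\le\bar q(x)$, which gives $\int_0^xKq\dd\rho\le\bar q(x)\int_0^xK\dd\rho$. On $(x,1)$ the first term of $K$ is constant, so $K$ is non-increasing. Then (F1) gives $\int_x^1Kq\dd\rho\le\bar q(x)\int_x^1K\dd\rho$. Adding the two bounds completes the proof.
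\end{proof}

\begin{lemma}\label{lem:logconvex}
The function $Dw/w$ is non-decreasing.
\end{lemma}

\begin{proof}
Let a dot denote $x\frac{\mathrm d}{\mathrm dx}$, and let $\lambda=\theta/(1-\theta)\le(k-1)/(m+1)$. Then
\[
\frac{Dw}{w}=\dot p+\lambda\cdot\frac{p}{1+\lambda\xi}\cdot\frac{\dot r\,(1+\lambda\xi)}{1+\lambda r}.
\]
By Lemma~\ref{lem:p}(i), $\dot p$ is non-decreasing. So is $p/(1+\lambda\xi)$, which is a positive combination of $(1+\frac{k-1}{m+1}\xi)/(1+\lambda\xi)$ and of terms $\xi^j/(1+\lambda\xi)$ with $j\ge2$. We show that the last factor is non-decreasing too.

The integrand $z$ of \eqref{eq:r} satisfies $\dot z=z(1-z)$. Changing variables from $v$ to $z$, with Jacobian $a(z)=x/(x+(1-x)z)^2$, gives
\[
r=\int_0^1z\,a\dd z,\qquad \dot r=\int_0^1z(1-z)\,a\dd z,\qquad \ddot r=\int_0^1z(1-z)(1-2z)\,a\dd z .
\]
Thus $0<\dot r\le r$. Since $a$ is decreasing, pairing $z$ with $1-z$ shows that $\ddot r\ge0$. Since $z^2a\le x$,
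\[
\dot r-\ddot r=2\int_0^1z^2(1-z)\,a\dd z\le x\le\xi\le\dot\xi .
\]
The dot derivative of the last factor, multiplied by $(1+\lambda r)^2$, equals
\[
\ddot r+\lambda\big(\ddot r(\xi+r)+\dot\xi\dot r-\dot r^2\big)+\lambda^2\big(\ddot r\xi r+\dot\xi\dot rr-\dot r^2\xi\big).
\]
The coefficient of $\lambda$ is at least $\dot r(\ddot r+\dot\xi-\dot r)\ge0$, and that of $\lambda^2$ is at least $\xi\dot r(r-\dot r)\ge0$.
\end{proof}

\begin{lemma}\label{lem:compare-A}
If the CDF is log-concave and $0\le\delta_1<\delta_2\le1$, then $DA\succeq DA^\circ$. Hence $MA\succeq MA^\circ$, and $DA$ is non-decreasing.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $DV=p\,((1-\theta)\tilde q+\theta r\bar q)$, where $\tilde q$ is a fixed convex combination of $q$ and $\int_0^1q(xv)\dd v$. Both $\tilde q$ and $\bar q$ are non-decreasing, and $\tilde q\le q\le\bar q$. The ratio $DV/w$ is an average of these two functions. Its weight on the larger one, $\theta r/(1-\theta+\theta r)$, is non-decreasing. So $DV\succeq w$.

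Lemmas~\ref{lem:logconvex} and~\ref{lem:p}(ii) give $w\succeq P_1w$, and hence $w\succeq\delta w+(1-\delta)P_1w$ for $\delta\in(0,1]$. Applying $P_\delta$ and using \eqref{eq:resolvent} yields $P_\delta w\succeq P_1w$. By (F2) and commutation,
\[
P_\delta^2DV\succeq P_\delta^2w\succeq P_\delta P_1w=P_1P_\delta w\succeq P_1^2w=DA^\circ .
\]
Integrating over $\delta\in[\delta_1,\delta_2]$ gives $DA\succeq DA^\circ$. The other claims follow from (F2) and from the fact that $P_1^2w$ is increasing.
\end{proof}

Say that $h$ \emph{crosses upwards at} $x_0\in[0,1]$ if $h\le0$ on $(0,x_0)$ and $h\ge0$ on $(x_0,1)$.

\begin{lemma}\label{lem:crossing}
If $c<1$, then $M\varphi^\circ$ crosses upwards at some $x_0<1$.
\end{lemma}

\begin{proof}
The property of crossing upwards somewhere is preserved by multiplication with a positive function, and by the maps $h\mapsto\int_0^xh$ and $h\mapsto\int_x^1h$. The function $G\,D\varphi^\circ=(1-c)Gp-\int_0^xw\dd G$ vanishes at $0$ and has derivative
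\[
xgp\,\Big((1-c)p'-\frac{c-\theta}{x}-\theta\,\frac rx\Big).
\]
The bracket is non-decreasing, because $c\ge\theta$. Hence $D\varphi^\circ$ crosses upwards, and so does $M\varphi^\circ$. Finally, $D\varphi^\circ\ge(1-c-B_1)p$ is positive near $1$, so $x_0<1$.
\end{proof}

\subsection{Proof of the Equivalence in Theorem \ref{thm:wev}}

At $c=0$ we have $D\varphi^\circ=(1-B_1)p>0$, so $\Psi(0)>0$. At $c=1$, $\varphi^\circ$ is strictly decreasing, so $\Psi(1)<0$. As $\Psi$ has degree at most two, it has exactly one root $c^*$ in $(0,1)$. It is non-negative on $[0,c^*]$ and negative on $(c^*,1]$.

Suppose that $c\le c^*$ and that the CDF is log-concave. By Lemma~\ref{lem:compare-A}, the function $a=\bar q\,MA/MA^\circ$ is positive and non-decreasing. Lemmas~\ref{lem:compare-phi} and~\ref{lem:crossing} give
\begin{equation}\label{eq:key}
\ip{A}{\varphi_1}\ \ge\ \int_0^1a\,G\,MA^\circ M\varphi^\circ\dd x\ \ge\ a(x_0)\Psi(c)\ \ge\ 0,
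\end{equation}
where $a(0)$ means the right limit. The integral converges because $\bar q\,|M\varphi^\circ|\le MQ$. Together with \eqref{eq:difference}, this proves that (iii) implies (i). Clearly (i) implies (ii).

Suppose now that $c>c^*$. Take $Q(x)=\ln(1+x/\varepsilon)$. The density is proportional to $e^s$ on a bounded interval, so it is log-concave. As $\varepsilon\downarrow0$, $q=x/(x+\varepsilon)$ increases to $1$, and $DV$ increases to $w$. By monotone convergence in each term,
\[
\ip{P_1^2V}{\varphi_1}=(1-c)\ip{P_1^2V}{Q}-\ip{P_1^2V}{P_1V}\longrightarrow\Psi(c)<0 .
\]
Fix $\varepsilon$ for which the left side is negative. Since $V$ is bounded and continuous, \eqref{eq:A} and the equality in \eqref{eq:difference} give
\[
\lim_{\delta\uparrow1}\frac{\wev(\delta)-\wev(1)}{1-\delta}=\frac{2n}{k}\ip{P_1^2V}{\varphi_1}<0 .
\]
So (ii) fails. \qed

\subsection{Proof of the Bounds in Theorem \ref{thm:wev}}

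Let $T=Z_1+Z_2+Z_3$. The next lemma replaces the variance weights by the law of $T$.

\begin{lemma}\label{lem:window}
Let the CDF be log-concave, and let $a\ge0$ be non-increasing. Then
\[
\int_0^1a\,G\,MQ\,MA\dd x\le\ip{Q}{A}\,\E\,a[T].
\]
The same holds with $(Q^\circ,A^\circ)$ in place of $(Q,A)$.
\end{lemma}

\begin{proof}
The function $t(x)$ is convex, since $t'=-1/(xp)$, and $t(1)=0$. So $1-x\succeq t$. As $DA$ is non-decreasing, (F2) gives
\[
(1-x)MA=\int_x^1(1-u)\,DA\dd\ln G\ \succeq\ \int_x^1t\dd\ln G=\frac{t^2}{2}.
\]
Also $G\,MQ/(1-x)=gpr\bar q\succeq g$. Hence $G\,MQ\,MA\succeq gt^2/2$. The right side is the density under which $t$ has the law of $T$, and (F1) applies. The proof for $(Q^\circ,A^\circ)$ is identical.
\end{proof}

Let $y=\ln(1/x)$ and $y_j=\E\,y[Z_1+\dots+Z_j]$. Since $\mathrm dy/\mathrm dt=p$, $y$ is increasing and concave in $t$. The variable $y[Z]$ is distributed as the $m$th largest of $n-1$ standard exponentials. By \citet{Renyi}, this is the law of $\sum_{j=m}^{n-1}Z_j/j$. Its mean and variance are therefore
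\[
y_1=\sum_{j=m}^{n-1}\frac1j,\qquad \tau^2=\sum_{j=m}^{n-1}\frac1{j^2}.
\]
Concavity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:yj}
0\le y_{j+1}-y_j\le y_2-y_1=\E\big((Z-1)\,y[Z]\big)\le\tau .
\end{equation}
We also record that
\begin{equation}\label{eq:MQ}
MQ^\circ=\frac{y}{1-e^{-y}}-1\ge\frac y2 .
\end{equation}

\begin{proof}[Proof that $1-c^*\le40\sigma$]
We may assume $\sigma<1/40$. Since $\sigma^2\ge1/(k(k+1))$, this forces $k\ge40$. Set $c=c^*$ and $\kappa=\E\,H_1[T]$. As $N^\circ=-\eta y\le0$, \eqref{eq:MQ} gives $MN^\circ\le\eta y\le2\eta\,MQ^\circ$. Now use $\Psi(c)=0$, \eqref{eq:closed} and Lemma~\ref{lem:window} to obtain $1-c\le(1-c+\frac1n)\kappa+\frac2n\E\,\eta[T]$. Hence
\begin{equation}\label{eq:master}
(1-c)(1-\kappa)\le\frac{1+2\,\E\,\eta[T]}{n}.
\end{equation}

\emph{The right side.} By Lemma~\ref{lem:p}(i), $\mathrm d\eta/\mathrm dt=xp'/p$ is non-increasing in $t$. Thus $\eta$ is concave, and so subadditive, in $t$. This gives $\E\,\eta[T]\le3\,\E\,\eta[Z]$. Write $(xg)'=Sg$, with $S=m-(k-1)\xi$. Under the density $g$, $S$ has mean zero and variance $m(n-1)/(k-2)$, while $t$ is standard exponential. Integration by parts and the Cauchy--Schwarz inequality yield
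\[
\E\,\eta[Z]=\int_0^1xg\dd\ln G=\int_0^1(t-1)Sg\dd x\le\sqrt{\frac{m(n-1)}{k-2}}\le n\sigma\sqrt{\frac{40}{38}} .
\]
Since $1/n\le\sigma$, the right side of \eqref{eq:master} is at most $7.2\,\sigma$.

\emph{The factor $1-\kappa$.} Regard $B_1$ as a function of $y$. Let $\chi(y)=y-1+e^{-y}$, which equals $\rho((x,1))$, and let
\[
\Delta=\int_0^y(1-B_1)\dd y'=y[t]-\E\big(y[t+Z]-y[Z]\big).
\]
We have $0\le\Delta\le y$. Moreover, $\chi'$ is increasing and $\chi(y)/y^2=\int_0^1(1-v)e^{-vy}\dd v$ is decreasing. Therefore
\[
1-H_1=\frac1{\chi(y)}\int_0^y\chi'(y')\dd\Delta(y')\ge\frac{\chi(\Delta)}{\chi(y)}\ge\Big(\frac\Delta y\Big)^2 .
\]
The ratio $\Delta/y$ is non-increasing in $y$, because $1-B_1$ is. By Jensen's inequality, (F1) and \eqref{eq:yj},
\[
1-\kappa\ge\Big(\frac{\E\,\Delta[T]}{\E\,y[T]}\Big)^2=\Big(\frac{y_1+y_3-y_4}{y_3}\Big)^2\ge\Big(\frac{y_1-\tau}{y_1+2\tau}\Big)^2 .
\]
To bound $\tau/y_1$, take the probability vectors $\omega_i\propto1/(m-1+i)$ and $\tilde\omega_i\propto1/i$ on $\{1,\dots,k\}$. Both decrease, and $\omega_i/\tilde\omega_i$ is non-decreasing. Applying (F1) twice and using $\sum_{i\le40}1/i>4.2$,
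\[
(\tau/y_1)^2=\sum_i\omega_i^2\le\sum_i\omega_i\tilde\omega_i\le\sum_i\tilde\omega_i^2\le\frac{\pi^2/6}{4.2^2}<0.31^2 .
\]
Hence $1-\kappa\ge(0.69/1.62)^2>0.18$, and \eqref{eq:master} gives $1-c^*\le40\sigma$.
\end{proof}

\begin{proof}[Proof that $1-c^*\ge\sigma/100$]
Take $Q(x)=x$ and $c=c^*$. Then $V$ is affine with slope at least $1/2$. For $\delta_1=0$ and $\delta_2=1$ we have $A=b_1$, so \eqref{eq:key} gives
\[
1-c^*\ge\frac{\ip{b_1}{b_1}}{\ip{Q}{b_1}}\ge\frac12\cdot\frac{\ip{P_1Q}{P_1Q}}{\ip{Q}{P_1Q}} .
\]
From $(x(1-x)g)'=(m-nx)g$ we get $P_1Q=(m-(1-x)\eta)/n$. Since $\eta$ is decreasing, $MP_1Q$ lies between $(1-x)\eta/(2n)$ and $(1-x)\eta/n$. Also $MQ=(1-x)/2$.

Write $x(1-x)g=\alpha\tilde g$, where $\alpha=mk/(n(n+1))$ and $\tilde g$ is the $\mathrm{Beta}(m+1,k+1)$ density. Using $G\le1$,
\[
\ip{P_1Q}{P_1Q}\ge\frac{\alpha^2}{4n^2}\int_0^1\tilde g^2,
\qquad
\ip{Q}{P_1Q}\le\frac{\alpha}{2n}\cdot\frac{k+1}{n+2}.
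\]
The standard deviation $d$ of $\tilde g$ satisfies $d^2\le3mk/n^3$. An interval of length $4d$ carries mass at least $3/4$, so $\int\tilde g^2\ge1/(8d)$ by the Cauchy--Schwarz inequality. Finally, $\alpha(n+2)/(k+1)\ge2m/(3n)$. Combining these bounds,
\[
1-c^*\ge\frac{m}{48n^2d}\ge\frac{\sigma}{48\sqrt3}>\frac{\sigma}{100}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:beyond}}

Let $\delta_1<\delta_2\le\delta$. By Lemma~\ref{lem:basic}, $M\varphi_\delta\ge(1-c-\delta H_\delta)MQ$. Lemma~\ref{lem:window} then gives
\[
\ip{A}{\varphi_\delta}\ge\ip{A}{Q}\,\big(1-c-\delta\,\E\,H_\delta[T]\big).
\]
By \eqref{eq:difference}, it suffices to show that the last factor is non-negative. From \eqref{eq:MQ},
\[
yH_\delta\le2MP_\delta Q^\circ\le2\big(P_\delta Q^\circ(1)-P_\delta Q^\circ(x)\big)=2\,\E\big(y[t+\delta Z]-y[\delta Z]\big).
\]
Both $y$ and $H_\delta$ are non-decreasing in $t$, so (F1) yields
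\[
\E\,H_\delta[T]\le\frac{\E\,(yH_\delta)[T]}{y_3}\le\frac{2\,(y_4-\E\,y[\delta Z])}{y_1}.
\]
The density of $\delta Z$ is at most $1/\delta$ times that of $Z$. For $\lambda>0$, Jensen's inequality therefore gives
\[
e^{\lambda(y_1-\E\,y[\delta Z])}\le\frac1\delta\,\E\,e^{\lambda(y_1-y[Z])}
=\frac1\delta\prod_{j=m}^{n-1}\frac{e^{\lambda/j}}{1+\lambda/j}\le\frac1\delta\,e^{\lambda^2\tau^2/2}.
\]
Optimizing over $\lambda$ shows that $y_1-\E\,y[\delta Z]\le\tau\sqrt{2\ln(1/\delta)}$. By \eqref{eq:yj}, $y_4-y_1\le3\tau$. For $k\le n/2$, we also have $(\tau/y_1)^2\le1/(my_1)\le n/(mk)\le2/k$. Hence
\[
\E\,H_\delta[T]\le2\sqrt{2/k}\,\big(3+\sqrt{2\ln(1/\delta)}\big)\le\frac{9+4\sqrt{\ln(1/\delta)}}{\sqrt k},
\]
which proves the first claim. The second follows by taking $\delta=1$ and applying Theorem~\ref{thm:wev}. \qed

\end{document}
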